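\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\title[A short construction of the CMC foliation]{A short construction of the constant mean curvature foliation of an asymptotically flat manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Eichmair and T.~Koerber have shown that the end of an asymptotically flat manifold of dimension $n\geq3$ with nonzero mass is foliated by constant mean curvature spheres, which are stable exactly when the mass is positive. We give a simpler proof in which existence, the foliation property, and stability all follow from one first-order formula. It requires decay of two derivatives of the metric rather than three, and it also identifies the center of mass. For $n=3$, the flux identity behind this formula shows that every large stable constant mean curvature sphere enclosing the center is a leaf, with no assumption on the sign of the scalar curvature.
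\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a connected complete Riemannian manifold of dimension $n\geq 3$ with an asymptotically flat end, on which $g=\bar g+\sigma$. A bar refers to the Euclidean metric. Our terminology is that of \cite{EK} and is recalled in Appendix \ref{app:af}.

For an affine function $V$ on $\R^n$, let
\[
U(V)=V\,(\dv\sigma-d\tr\sigma)-\sigma(\nabla V,\,\cdot\,)+(\tr\sigma)\,dV,
\]
where all operations are Euclidean. We apply $U$ to vector-valued functions componentwise. The mass and, if $m\neq0$, the Hamiltonian center of mass are
\begin{equation}\label{mass}
m=\lim_{r\to\infty}\frac{\int_{S_r(0)}U(1)(\bar\nu)\,d\bar\mu}{2n(n-1)\,\omega_n},
\qquad
C=\lim_{r\to\infty}\frac{\int_{S_r(0)}U(x)(\bar\nu)\,d\bar\mu}{2n(n-1)\,\omega_n\,m}.
\end{equation}
The second limit need not exist. G.~Huisken and S.-T.~Yau \cite{HY} proposed to locate the center of $(M,g)$ geometrically, by foliating the end with stable constant mean curvature spheres.

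\subsection*{Outline of related results}
For metrics asymptotic to Schwarzschild, the foliation was constructed by G.~Huisken and S.-T.~Yau \cite{HY} and by R.~Ye \cite{Ye}, and its leaves were characterized by J.~Qing and G.~Tian \cite{QT}. For $n=3$, the decay assumptions were relaxed by J.~Metzger \cite{Me}, L.-H.~Huang \cite{Hu2}, and C.~Nerz \cite{Ne}. S.~Ma \cite{Ma} proved uniqueness for the decay rate $\tau=1$.

M.~Eichmair and T.~Koerber \cite[Theorems 9 and 10]{EK} constructed the foliation and identified its center for $C^3$-asymptotically flat manifolds of any dimension. For $n=3$ and any rate $\tau>1/2$, they proved uniqueness if $R\geq0$, or under a pinching condition on the surface and faster decay of $R$; see \cite[Theorems 12 and 14]{EK}. More recently, C.~Sinestrari and J.~Tenan \cite{ST} have given a construction by a flow when $n=3$, and H.~Yu \cite{Yu} has shown that the leaves are isoperimetric when $n\geq4$ and $m>0$. We refer to \cite{CM} for a survey.

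\subsection*{Outline of the results}
Our main purpose is to give a simpler proof of the existence theorem of \cite{EK}, in the following slightly stronger form.

\begin{thm}\label{thm:foliation}
Assume that $(M,g)$ is $C^2$-asymptotically flat with $m\neq0$. There are $H_0>0$ and spheres $\Sigma(H)$, $H\in(0,H_0)$, of constant mean curvature $H$ that foliate the complement of a compact subset of $M$. They are stable if $m>0$ and unstable if $m<0$.
\end{thm}

The leaves are distinguished by the local uniqueness in Proposition \ref{prop:local}, so they agree with those of \cite{EK} for small $H$. The other theorems of \cite{EK} follow from the same approach.

\begin{thm}\label{thm:center}
Assume in addition the $C^2$-Regge--Teitelboim conditions. Then $C$ exists and
\[
\lim_{H\to0}\,|\Sigma(H)|^{-1}\int_{\Sigma(H)}x\,d\mu=C.
\]
\end{thm}

\begin{thm}\label{thm:unique}
Assume that $n=3$ and that $(M,g)$ is $C^2$-asymptotically flat with $m\neq0$. There is $\rho_0>1$ such that every stable constant mean curvature sphere enclosing $B_{\rho_0}$ is one of the leaves $\Sigma(H)$.
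\end{thm}

Theorem \ref{thm:unique} contains both \cite[Theorem 12]{EK} and \cite[Theorem 14]{EK}. To our knowledge, it is new in this generality.

\subsection*{Outline of our arguments}
As in \cite{Ye,Hu2,EK}, we first solve the equation up to first spherical harmonics. We obtain spheres $\Sigma_{c,r}$ with barycenter $c$ and mean curvature
\[
H=(n-1)\,r^{-1}+r^{-n}\,\beta(c,r)\cdot y,\qquad y\in S_1(0).
\]
Up to quadratic terms, $\beta$ is a multiple of the flux of $U(x-c)$ through $\Sigma_{c,r}$ itself. Such a flux can be differentiated by the divergence theorem, and we obtain
\[
d\beta=n(n-1)\,m\,dc+o(1).
\]
Hence the zero set of $\beta$ is a curve $c(r)$ with $c'(r)=o(1)$, and the corresponding spheres are nested. The variations within the family $\Sigma_{c,r}$ split off \emph{exactly} from the second variation of area, so the same formula decides stability.

The volume constraint and the reduced area functional of \cite{EK}, the expansion of that functional in $C^2$, and the estimates for the mixed terms of the stability operator are not needed. Apart from standard elliptic theory, the proof of Theorem \ref{thm:foliation} is contained in Section \ref{sec:foliation}.

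For Theorem \ref{thm:center}, we deform $g$ to its even part. This replaces the separate parity estimates in \cite{Hu2,EK}; C.~Nerz \cite{Ne} uses a deformation to Schwarzschild. For Theorem \ref{thm:unique}, we bound the quadratic terms in the flux identity by one $L^{4/3}$-estimate. This replaces the inverse mean curvature flow and the pointwise curvature estimates in \cite{EK}.

Several ingredients are known. The relation between mean curvature and the flux of $U$ is due to L.-H.~Huang \cite{Hu1} for coordinate spheres. A version for general hypersurfaces is in \cite[Appendix D]{EK}, and the pointwise computation in Lemma \ref{lem:flux} is of the kind used by P.~Miao \cite{Mi} and by H.~C.~Jang and P.~Miao \cite{JM}. The field $E$ below also appears in \cite{EK,Yu}. The parametrization of C.~De Lellis and S.~M\"uller was brought to this problem in \cite{Me}, and the Jacobian structure used in Lemma \ref{lem:Lq} goes back to H.~Wente \cite{We}.

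\section{Proof of Theorem \ref{thm:foliation}}\label{sec:foliation}

In this section, $(M,g)$ is $C^2$-asymptotically flat with $m\neq0$. Let $R_1=\dv\dv\sigma-\Delta\tr\sigma$ be the linearized scalar curvature. For affine $V$,
\begin{equation}\label{divU}
\dv U(V)=V\,R_1.
\end{equation}
Since $R=R_1+O(|x|^{-2-2\tau})$ and $2+2\tau>n$, the function $R_1$ is integrable and $R_1=o(|x|^{-n})$. By the divergence theorem, as $\rho\to\infty$,
\begin{equation}\label{massflux}
\int_\Sigma U(1)(\bar\nu)\,d\bar\mu=2n(n-1)\,\omega_n\,m+o(1)
\end{equation}
uniformly for closed hypersurfaces $\Sigma$ that enclose $B_\rho$.

Given a closed hypersurface $\Sigma\subset\R^n$ with Euclidean induced metric $\bar\gamma$, a point $c\in\R^n$, and $r>0$, we put
\[
F(\Sigma,c)=\int_\Sigma U(x-c)(\bar\nu)\,d\bar\mu,\qquad E=\bar\nu-\frac{x-c}{r},\qquad k=\bar h-\frac{\bar\gamma}{r}.
\]
Both $E$ and $k$ vanish if $\Sigma=S_r(c)$. The following identity holds for every smooth $\sigma$ defined near $\Sigma$ with $|\sigma|\leq1/2$.

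\begin{lem}\label{lem:flux}
We have
\[
F(\Sigma,c)+2r\int_\Sigma\Big(H-\frac{n-1}{r}\Big)\bar\nu\,d\bar\mu
=\int_\Sigma\big[2r(H-\bar H)+\tr_\Sigma\sigma\big]E+\big[2Z-\langle\sigma,k\rangle\big](x-c)\,d\bar\mu,
\]
where $Z$ is a smooth function of $(\bar\nu,\bar h,\sigma,\partial\sigma)$, affine in $\bar h$, with $|Z|\lesssim|\sigma|^2|\bar h|+|\sigma||\partial\sigma|$.
\end{lem}

\begin{proof}
In terms of the Christoffel symbols of $g$, we have, on $T\Sigma$,
\begin{equation}\label{h}
h=(g^{ij}\bar\nu_i\bar\nu_j)^{-1/2}\,(\bar h-\bar\nu_\ell\,\Gamma^\ell).
\end{equation}
Let $\{e_\alpha\}$ be a Euclidean orthonormal frame of $T\Sigma$, and set
\[
A=\sum_\alpha(\partial_{e_\alpha}\sigma)(e_\alpha,\bar\nu),\qquad B=\sum_\alpha(\partial_{\bar\nu}\sigma)(e_\alpha,e_\alpha).
\]
The trace of \eqref{h} with respect to $\bar\gamma+\sigma$ gives, with $Z$ as stated,
\[
H-\bar H=\tfrac12\bar H\,\sigma(\bar\nu,\bar\nu)-\langle\sigma,\bar h\rangle-A+\tfrac12B+Z.
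\]
Let $Y$ be the tangent field dual to $\sigma(\bar\nu,\cdot)|_{T\Sigma}$. Then
\[
\dv_\Sigma Y=A+\langle\sigma,\bar h\rangle-\bar H\sigma(\bar\nu,\bar\nu),\qquad
U(V)(\bar\nu)=V(A-B)-Y\cdot\nabla V+(\tr_\Sigma\sigma)\,\partial_{\bar\nu}V.
\]
These three formulas combine to
\[
U(V)(\bar\nu)=-2V(H-\bar H-Z)-V\langle\sigma,\bar h\rangle+(\tr_\Sigma\sigma)\,\partial_{\bar\nu}V-\dv_\Sigma(VY).
\]
Take $V=x-c=r(\bar\nu-E)$, integrate, and use that $\int_\Sigma\bar\nu\,d\bar\mu=\int_\Sigma\bar H\bar\nu\,d\bar\mu=0$.
\end{proof}

We now work at unit scale. Let $S=S_1(0)$, $\mathcal A=\{3/4\leq|x|\leq5/4\}$, and $p=n+1$, so that $W^{2,p}(S)\subset C^1(S)$. For small $u$, we parametrize the radial graph $S[u]$ by $x=(1+u(y))\,y$, $y\in S$. We write $U_\theta$ for $U$ with $\sigma$ replaced by $\theta$.

\begin{lem}\label{lem:ift}
There is $\eta>0$ such that, for every smooth symmetric two-tensor $\theta$ on $\mathcal A$ with $\|\theta\|_{C^2}$ sufficiently small, exactly one pair $(u,b)\in W^{2,p}(S)\times\R^n$ with $\|u\|_{W^{2,p}}+|b|<\eta$ satisfies
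\begin{equation}\label{system}
H(S[u])=n-1+b\cdot y\qquad\text{and}\qquad\int_{S[u]}x\,d\mu=0
\end{equation}
in the metric $\bar g+\theta$. The solution is smooth and varies smoothly in smooth families of $\theta$. Let
\[
N=2\omega_n\,b+\int_{S[u]}U_\theta(x)(\bar\nu)\,d\bar\mu,
\]
and let a dot denote the derivative along such a family. Then
\begin{align}
\|u\|_{W^{2,p}}+|b|&\lesssim\|\theta\|_{C^2},&\|\dot u\|_{W^{2,p}}+|\dot b|&\lesssim\|\dot\theta\|_{C^1},\label{linear}\\
|N|&\lesssim\|\theta\|_{C^2}^2,&|\dot N|&\lesssim\|\theta\|_{C^2}\,\|\dot\theta\|_{C^1}.\label{quadratic}
\end{align}
\end{lem}

\begin{proof}
The mean curvature of $S[u]$ is a smooth function of $y$ and of the entries of
\[
J=(b,\,u,\,\nabla u,\,\nabla^2u,\,\theta\circ x,\,\partial\theta\circ x),
\]
and it is affine in $\nabla^2u$. Hence \eqref{system} is the zero set of a $C^1$ map, defined near the origin, from $W^{2,p}(S)\times\R^n\times C^2(\mathcal A)$ to $L^p(S)\times\R^n$. Its derivative in $(u,b)$ at the origin is
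\[
(u,b)\mapsto\Big(-\Delta u-(n-1)u-b\cdot y,\ n\int_Su\,y\,dy\Big).
\]
This is an isomorphism, because the kernel of $\Delta+n-1$ is spanned by $y^1,\dots,y^n$. The derivative in $\theta$ involves only $\dot\theta$ and $\partial\dot\theta$. The implicit function theorem therefore gives existence, uniqueness, and \eqref{linear}. Smoothness follows from elliptic regularity and the implicit function theorem in higher H\"older spaces.

Since $\int_S(b\cdot y)\,y\,dy=\omega_nb$, Lemma \ref{lem:flux} with $c=0$ and $r=1$ gives
\[
N=2\int_S(b\cdot y)\,(y\,dy-\bar\nu\,d\bar\mu)+\int_{S[u]}\big[2(H-\bar H)+\tr_{S[u]}\theta\big]E+\big[2Z-\langle\theta,k\rangle\big]x\,d\bar\mu.
\]
The right-hand side has the form $\int_SQ(y,J)\,dy$, with $Q$ smooth and affine in $\nabla^2u$. The term with $Z$ vanishes to second order at $J=0$. So does every other term, since it contains two factors that vanish at $J=0$. All entries of $J$ other than $\nabla^2u$ are uniformly small, so $|Q|\lesssim|J|^2$ and $|\partial_JQ|\lesssim|J|$. By \eqref{linear} and the chain rule, $\|J\|_{L^2}\lesssim\|\theta\|_{C^2}$ and $\|\dot J\|_{L^2}\lesssim\|\dot\theta\|_{C^1}$. Now \eqref{quadratic} follows from the Cauchy--Schwarz inequality.
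\end{proof}

For $r$ large and $|c|<r/2$, we apply Lemma \ref{lem:ift} to $\theta(x)=\sigma(c+rx)$ and define
\[
\Sigma_{c,r}=c+r\,S[u],\qquad\beta(c,r)=r^{n-1}\,b.
\]
With respect to $g$, the sphere $\Sigma_{c,r}$ has barycenter $c$ and mean curvature
\begin{equation}\label{H}
H=(n-1)\,r^{-1}+r^{-n}\,\beta(c,r)\cdot y.
\end{equation}
For the rest of this section, a dot denotes the derivative in $(c,r)$ in a direction $(a,t)\in\R^n\times\R$. Error terms refer to $r\to\infty$ and are uniform in $c$, $a$, and $t$. By asymptotic flatness,
\begin{equation}\label{theta}
\|\theta\|_{C^2}\lesssim r^{-\tau},\qquad\|\dot\theta\|_{C^1}\lesssim r^{-1-\tau}(|a|+|t|).
\end{equation}
By \eqref{linear}, the parametrization $X=c+r(1+u)\,y$ of $\Sigma_{c,r}$ and the unit normal satisfy
\begin{equation}\label{speed}
\dot X=a+t\,y+o(1)(|a|+|t|),\qquad\nu=y+o(1).
\end{equation}

\begin{prop}\label{prop:key}
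We have $\dot\beta=n(n-1)\,m\,a+o(1)(|a|+|t|)$.
\end{prop}

\begin{proof}
By scaling, $2\omega_n\beta+F(\Sigma_{c,r},c)=r^{n-1}N$. By \eqref{quadratic} and \eqref{theta}, the derivative of the right-hand side is $O(r^{n-2-2\tau})(|a|+|t|)$, and $n-2-2\tau<0$. By \eqref{divU} and the divergence theorem,
\[
\dot F=-a\int_{\Sigma_{c,r}}U(1)(\bar\nu)\,d\bar\mu+\int_{\Sigma_{c,r}}(x-c)\,R_1\,(\dot X\cdot\bar\nu)\,d\bar\mu.
\]
Since $\Sigma_{c,r}$ encloses $B_{r/4}$, the first integral is given by \eqref{massflux}. The second is $o(1)(|a|+|t|)$ because $R_1=o(r^{-n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:foliation}]
\emph{Existence.} Integrating Proposition \ref{prop:key} in $r$ gives $\beta(0,r)=o(r)$. The map
\[
c\mapsto c-\frac{\beta(c,r)}{n(n-1)\,m}
\]
has Lipschitz constant $o(1)$ on $\{|c|<r/2\}$. It is therefore a contraction of $\{|c|\leq r/4\}$ into itself, and $\beta(\cdot,r)$ has exactly one zero $c(r)$ with $|c(r)|<r/2$. By \eqref{H}, the sphere $\Sigma(H)=\Sigma_{c(r),r}$ has constant mean curvature $H=(n-1)/r$.

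\emph{Foliation.} By the implicit function theorem and Proposition \ref{prop:key}, $c(r)$ is smooth and $c'(r)=o(1)$. By \eqref{speed}, the spheres $\Sigma_{c(r),r}$ move outward with normal speed $1+o(1)$. They enclose $B_{r/4}$, so they foliate the complement of a compact set.

\emph{Stability.} Fix a leaf $\Sigma$ with $r$ large. By \eqref{speed}, for each $a\in\R^n$ there is a unique $t$ such that the normal speed $f_a=g(\dot X,\nu)$ has mean zero on $\Sigma$. The map $a\mapsto f_a$ is linear, $t=o(1)|a|$, and $f_a=a\cdot y+o(1)|a|$. On $\Sigma$, the mean curvature is constant and $\beta=0$. Differentiating \eqref{H} thus gives
\begin{equation}\label{Lf}
Lf_a=-(n-1)\,r^{-2}\,t+r^{-n}\,\dot\beta\cdot y.
\end{equation}
Since $f_a$ has mean zero and $d\mu=(1+o(1))\,r^{n-1}dy$, Proposition \ref{prop:key} yields
\begin{equation}\label{second}
\int_\Sigma f_a\,Lf_a\,d\mu=\big(n(n-1)\,\omega_n\,m+o(1)\big)\,r^{-1}|a|^2.
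\end{equation}
In particular, $\Sigma$ is unstable if $m<0$.

Let $m>0$ and let $f$ have mean zero. The linear map $a\mapsto r^{1-n}\int_\Sigma f_a\,y\,d\mu=\omega_na+o(1)|a|$ is invertible. We may therefore write $f=f_a+w$, where $w$ is orthogonal to $1,y^1,\dots,y^n$ in $L^2(d\mu)$. By \eqref{Lf}, $\int_\Sigma w\,Lf_a\,d\mu=0$. In view of \eqref{second}, it remains to show that $\int_\Sigma w\,Lw\,d\mu\geq0$.

By \eqref{linear}, the rescaled induced metric of $\Sigma$ tends uniformly to that of $S$, and $r^2(|h|^2+\Ric(\nu,\nu))\to n-1$ in $L^{p/2}(S)$. As $p>n-1$, the Sobolev inequality gives
\[
r^{3-n}\int_\Sigma w\,Lw\,d\mu=\int_S|\nabla w|^2-(n-1)\,w^2\,dy+o(1)\,\|w\|^2_{W^{1,2}(S)}.
\]
The projection of $w$ to the span of $1,y^1,\dots,y^n$ in $L^2(dy)$ has norm $o(1)\|w\|_{L^2(S)}$, and the next eigenvalue of $-\Delta$ on $S$ is $2n$. Hence $\int_S|\nabla w|^2\,dy\geq(2n-o(1))\int_Sw^2\,dy$, and the right-hand side above is nonnegative.
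\end{proof}

\begin{prop}\label{prop:local}
Let $\Sigma$ run through a sequence of closed connected hypersurfaces in the end, with constant mean curvature $H=(n-1)/r$ where $r\to\infty$. Assume that
\[
\sup_\Sigma|\bar\nu-x/r|+r^{1-(n-1)/p}\,\|k\|_{L^p(\Sigma)}\to0.
\]
Then $\Sigma=\Sigma(H)$ eventually.
\end{prop}

\begin{proof}
The radial projection $\Sigma\to S$ is a local diffeomorphism, hence a diffeomorphism, and $r^{-1}\Sigma\to S$ in $C^1$. The barycenter $c$ of $\Sigma$ with respect to $g$ is therefore $o(r)$, and the assumption persists with $x-c$ in place of $x$. Thus $\Sigma=c+rS[u]$ with $\|u\|_{C^1}\to0$. The formula for the second fundamental form of a radial graph gives $|\nabla^2u|\lesssim r|k|+|u|+|\nabla u|$, so $\|u\|_{W^{2,p}}\to0$. The pair $(u,0)$ solves \eqref{system}. By the uniqueness in Lemma \ref{lem:ift}, $\Sigma=\Sigma_{c,r}$ and $\beta(c,r)=0$. Hence $c=c(r)$.
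\end{proof}

\section{Proof of Theorem \ref{thm:center}}

In this section, we also assume \eqref{RT}. After decreasing one of the two rates, we may take $\hat\tau=\tau$.

\begin{proof}[Proof of Theorem \ref{thm:center}]
Let $P(r)=F(S_r(0),0)$. The difference $R-R_1$ is a sum of terms $\sigma*\partial^2\sigma$ and $\partial\sigma*\partial\sigma$ with coefficients depending smoothly on $\sigma$. Comparing its values for $\sigma(x)$ and for $\sigma(-x)$, we see from \eqref{RT} that the odd part $\hat R_1$ of $R_1$ is $O(|x|^{-3-2\tau})$. By \eqref{divU},
\[
P'(r)=\int_{S_r(0)}x\,\hat R_1\,d\bar\mu=O(r^{n-3-2\tau}),
\]
which is integrable in $r$. Thus $C$ exists.

Fix $r$ large and apply Lemma \ref{lem:ift} to the family
\[
\theta(x)=\sigma(rx)-(1-s)\,\hat\sigma(rx),\qquad s\in[0,1].
\]
With a dot denoting $d/ds$, we have $\|\theta\|_{C^2}\lesssim r^{-\tau}$ and $\|\dot\theta\|_{C^2}\lesssim r^{-1-\tau}$. Let
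\[
G(s)=2\omega_n\,b+\int_SU_\theta(x)(y)\,dy=N-\int_S\int_1^{1+u(y)}t^n\,y\,R_1[\theta](ty)\,dt\,dy,
\]
where $R_1[\theta]=\dv\dv\theta-\Delta\tr\theta$ and the second equality is \eqref{divU}. By \eqref{linear} and \eqref{quadratic},
\[
|\dot G|\lesssim\|\theta\|_{C^2}\|\dot\theta\|_{C^2}\lesssim r^{-1-2\tau}.
\]
At $s=0$, the tensor $\theta$ is even. Then $(u(-y),-b)$ also solves \eqref{system}, so $b=0$. Moreover, $U_\theta(x)(y)$ is odd in $y$. Hence $G(0)=0$ and
\[
2\omega_n\,\beta(0,r)+P(r)=r^{n-1}G(1)=O(r^{n-2-2\tau})=o(1).
\]
By \eqref{mass}, $\beta(0,r)\to-n(n-1)\,m\,C$. On the other hand, Proposition \ref{prop:key} gives
\[
0=\beta(c(r),r)=\beta(0,r)+n(n-1)\,m\,c(r)+o(1)\,|c(r)|.
\]
Therefore $c(r)\to C$. By construction, $c(r)$ is the barycenter of $\Sigma(H)$.
\end{proof}

\section{Curvature estimates for stable CMC spheres}\label{sec:curvature}

From now on, $n=3$, and $\|\cdot\|_q$ is the Euclidean $L^q$-norm on $\Sigma$. The results quoted in this section are stated in Appendix \ref{app:spheres}.

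Suppose that a sphere $\Sigma\subset\R^3$ has a conformal parametrization $\psi:S\to\Sigma$ with
\begin{equation}\label{conformal}
\psi^*\bar\gamma=r^2e^{2v}g_S,\qquad|v|\leq1.
\end{equation}
Let $q\in\{4/3,4\}$ and let $q'$ be the dual exponent. For $\phi:\Sigma\to\R^3$ with $\int_\Sigma\phi\,d\bar\mu=0$, we have
\begin{gather}
\|\phi\|_4\lesssim\|d\phi\|_{4/3},\qquad\|\phi\|_q\lesssim r\,\|d\phi\|_q,\qquad\|\phi\|_\infty\lesssim r^{1/2}\|d\phi\|_4,\label{sobolev}\\
\|d\phi\|_q\lesssim\sup\Big\{\int_\Sigma\langle d\phi,d\chi\rangle\,d\bar\mu:\ \int_\Sigma\chi\,d\bar\mu=0,\ \|d\chi\|_{q'}\leq1\Big\}.\label{CZ}
\end{gather}
These are the Sobolev, Poincar\'e, Morrey, and Calder\'on--Zygmund inequalities on the round sphere. They carry over to $\Sigma$ because the norms are comparable and the Dirichlet pairing is conformally invariant.

We take $c$ to be the Euclidean barycenter of $\Sigma$, so that $\int_\Sigma E\,d\bar\mu=0$. Note that $dE=k$, viewed as an endomorphism of $T\Sigma$.

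\begin{lem}\label{lem:Lq}
If \eqref{conformal} holds and $\|k\|_2$ is less than a universal constant, then $\|k\|_q\lesssim\|\bar H-2/r\|_q$ for $q\in\{4/3,4\}$.
\end{lem}

\begin{proof}
Let $f=\tr k=\bar H-2/r$. From $\Delta_\Sigma\bar\nu=\nabla\bar H-|\bar h|^2\bar\nu$ and $\Delta_\Sigma x=-\bar H\bar\nu$, we get $\Delta_\Sigma E=\nabla f-\langle\bar h,k\rangle\bar\nu$. Moreover, $\dv_\Sigma(f\,dx)=\nabla f-f\bar H\bar\nu$ and $f\bar H-\langle\bar h,k\rangle=f/r+2\det k$. In an oriented orthonormal frame, it follows that
\[
\Delta_\Sigma E=\dv_\Sigma(f\,dx)+r^{-1}f\,\bar\nu+2\,\partial_1E\times\partial_2E.
\]
We test this equation with $\chi$ as in \eqref{CZ}. By \eqref{sobolev}, the first two terms on the right contribute $O(\|f\|_q)$.

If $q=4$, the last term contributes at most a multiple of
\[
\|\chi\|_4\,\|k\|_2\,\|k\|_4\lesssim\|k\|_2\,\|k\|_4.
\]
If $q=4/3$, we use that $2\,\partial_1E\times\partial_2E\,d\bar\mu=d(E\times dE)$ and integrate by parts. The contribution is then at most a multiple of
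\[
\|d\chi\|_4\,\|E\|_4\,\|k\|_2\lesssim\|k\|_2\,\|k\|_{4/3}.
\]
In both cases, \eqref{CZ} gives $\|k\|_q\lesssim\|f\|_q+\|k\|_2\|k\|_q$, and the last term can be absorbed.
\end{proof}

Now let $\Sigma$ run through a sequence of stable constant mean curvature spheres in $(M,g)$ that enclose $B_1$ and satisfy $\rho=\min_\Sigma|x|\to\infty$. Error terms refer to this sequence.

\begin{prop}\label{prop:curvature}
Eventually $H>0$, and \eqref{conformal} holds with $r=2/H$. On $\Sigma$, we have $|x|+|x-c|\lesssim r$ and
\begin{equation}\label{HH}
|H-\bar H|\lesssim\rho^{-\tau}|k|+|x|^{-1-\tau}.
\end{equation}
Moreover,
\begin{equation}\label{estimates}
\big\||k|+|x|^{-1-\tau}\big\|_{4/3}+\big\||E|+|x|^{-\tau}\big\|_4\lesssim\rho^{1/2-\tau},\qquad\|k\|_4\lesssim\rho^{-1/2-\tau}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{h},
\begin{equation}\label{hh}
|h-\bar h|+|H-\bar H|\lesssim|x|^{-\tau}|\bar h|+|x|^{-1-\tau}.
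\end{equation}
At a point of $\Sigma$ farthest from the origin, $\bar h\geq|x|^{-1}\bar\gamma$. So \eqref{hh} shows that $H>0$.

By \eqref{hh} and Lemma \ref{lem:HY},
\[
\|h-\bar h\|_2+\|H-\bar H\|_2=o(1)\|\bar h\|_2,\qquad\int_\Sigma|\Ric|\,d\mu=o(1)\|\bar h\|_2^2.
\]
Lemma \ref{lem:CY} therefore gives $\|\bar h\|_2^2\leq8\pi+o(1)$. Let $\bar h^\circ$ be the traceless part of $\bar h$. By the Gauss--Bonnet theorem,
\[
\|\bar h\|_2^2=8\pi+2\|\bar h^\circ\|_2^2,\qquad\|\bar H\|_2^2=16\pi+2\|\bar h^\circ\|_2^2.
\]
Consequently, $\|\bar h^\circ\|_2=o(1)$, $\|k\|_2=o(1)$, and the Euclidean area of $\Sigma$ is $(4\pi+o(1))\,r^2$. Lemma \ref{lem:DM} gives \eqref{conformal}, so $\Sigma$ has diameter $O(r)$. Its convex hull contains $0$ and $c$. Hence $|x|+|x-c|\lesssim r$, and \eqref{hh} implies \eqref{HH}.

Since $\tau>1/2$, Lemma \ref{lem:HY} gives $\||x|^{-\tau}\|_4\lesssim\rho^{1/2-\tau}$ and $\||x|^{-1-\tau}\|_q\lesssim\rho^{2/q-1-\tau}$ for $q\in\{4/3,4\}$. By Lemma \ref{lem:Lq} and \eqref{HH},
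\[
\|k\|_q\lesssim\rho^{-\tau}\|k\|_q+\rho^{2/q-1-\tau}.
\]
Absorbing the first term and using $\|E\|_4\lesssim\|k\|_{4/3}$, we obtain \eqref{estimates}.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Suppose that the theorem fails. Then there is a sequence as in Section \ref{sec:curvature} that contains no leaf. We apply Lemma \ref{lem:flux} with $r=2/H$, so that the second term on its left-hand side vanishes. By Proposition \ref{prop:curvature} and H\"older's inequality,
\[
r^{-1}|F(\Sigma,c)|\lesssim\int_\Sigma\big(|k|+|x|^{-1-\tau}\big)\big(|E|+|x|^{-\tau}\big)\,d\bar\mu\lesssim\rho^{1-2\tau}=o(1).
\]
The region between $S_1(0)$ and $\Sigma$ lies in a centered ball of radius $O(r)$, and $x\,R_1=o(|x|^{-2})$. By \eqref{divU}, $\int_\Sigma U(x)(\bar\nu)\,d\bar\mu=o(r)$. Together with \eqref{massflux}, this gives
\[
F(\Sigma,c)=-(16\pi m+o(1))\,c+o(r).
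\]
Since $m\neq0$, it follows that $c=o(r)$.

The function $z=r^{-1}|x-c|-1$ satisfies $|z|\leq|E|$ and $|dz|\leq r^{-1}$. Let $\delta=\max_\Sigma|z|=O(1)$. By \eqref{conformal}, $|z|\geq\delta/2$ on a set of area $\gtrsim\delta^2r^2$. Hence $\delta^6r^2\lesssim\|E\|_4^4=o(1)$. It follows that $\delta=o(1)$ and $\rho=(1+o(1))\,r$. Now \eqref{sobolev} and \eqref{estimates} give
\[
\|E\|_\infty\lesssim r^{1/2}\|k\|_4\lesssim r^{-\tau}.
\]
As $c=o(r)$ and $p=4$, Proposition \ref{prop:local} shows that $\Sigma$ is eventually a leaf. This is a contradiction.
\end{proof}

\appendix

\section{Asymptotically flat manifolds}\label{app:af}

Metrics are smooth and hypersurfaces are embedded. We call $(M,g)$ \emph{$C^\ell$-asymptotically flat} if the complement of a compact set is identified with $\{x\in\R^n:|x|>1/2\}$ such that, for some $\tau\in((n-2)/2,n-2]$,
\[
g=\bar g+\sigma,\qquad\partial^j\sigma=O(|x|^{-\tau-j})\quad\text{for }0\leq j\leq\ell,
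\]
and if the scalar curvature $R$ is integrable with $R=o(|x|^{-n})$. Let $\hat\sigma(x)=\frac12(\sigma(x)-\sigma(-x))$ and define $\hat R$ likewise. The \emph{$C^2$-Regge--Teitelboim conditions} ask that, for some $\hat\tau\in((n-2)/2,n-2]$,
\begin{equation}\label{RT}
\partial^j\hat\sigma=O(|x|^{-1-\hat\tau-j})\quad\text{for }0\leq j\leq2,\qquad\hat R=O(|x|^{-3-2\hat\tau}).
\end{equation}

We write $S_r(c)=\{|x-c|=r\}$, $B_\rho$ for the bounded region of $M$ with boundary $S_\rho(0)$, and $\omega_n$ for the volume of the Euclidean unit ball. The symbol $\lesssim$ denotes an inequality up to a constant that depends only on $g$ and the chart.

The outward unit normal, second fundamental form, mean curvature, and area measure of a closed hypersurface $\Sigma$ are $\nu$, $h$, $H$, and $\mu$. The operators $\tr_\Sigma$, $\dv_\Sigma$, and $\Delta_\Sigma$ and the pairing $\langle\cdot,\cdot\rangle$ on $T\Sigma$ are Euclidean. The stability operator is $L=-\Delta-|h|^2-\Ric(\nu,\nu)$, computed with respect to $g$. If $H$ is constant, a variation with normal speed $f$ changes it at the rate $Lf$. We call $\Sigma$ \emph{stable} if $\int_\Sigma f\,Lf\,d\mu\geq0$ whenever $\int_\Sigma f\,d\mu=0$.

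\section{Three facts about surfaces}\label{app:spheres}

These results are used only for Theorem \ref{thm:unique}.

\begin{lem}[{\cite[Lemma 5.2]{HY}}]\label{lem:HY}
Let $\alpha>2$. There is $K_\alpha$ such that every closed surface $\Sigma\subset\R^3$ with $\rho=\min_\Sigma|x|>0$ satisfies $\int_\Sigma|x|^{-\alpha}\,d\bar\mu\leq K_\alpha\,\rho^{2-\alpha}\,\|\bar H\|_2^2$.
\end{lem}

\begin{proof}
Let $w=|x|^{-2}x\cdot\bar\nu$. The first variation formula for the field $|x|^{-\alpha}x$ reads
\[
(\alpha-2)\int_\Sigma|x|^{-\alpha}\,d\bar\mu=\int_\Sigma|x|^{2-\alpha}(\alpha w^2-\bar Hw)\,d\bar\mu.
\]
For $\alpha=2$, it gives $2\|w\|_2\leq\|\bar H\|_2$. The claim then follows from the case $\alpha>2$.
\end{proof}

\begin{lem}[\cite{CY}]\label{lem:CY}
A stable constant mean curvature sphere in a three-manifold satisfies $\int_\Sigma|h|^2+\Ric(\nu,\nu)\,d\mu\leq8\pi$.
\end{lem}

\begin{proof}
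By Hersch's lemma, there is a conformal diffeomorphism from $\Sigma$ to the unit sphere whose components have mean zero. Its Dirichlet energy is $8\pi$. Add the stability inequalities for the three components.
\end{proof}

\begin{lem}[{\cite{DM1,DM2}; see also \cite[Theorem 1.2]{LS}}]\label{lem:DM}
There are $\delta_0,K>0$ with the following property. Every embedded sphere $\Sigma\subset\R^3$ of area $4\pi\lambda^2$ with $\|\bar h^\circ\|_2<\delta_0$ has a conformal parametrization $\psi$ by the round unit sphere $(S,g_S)$ such that $\psi^*\bar\gamma=\lambda^2e^{2v}g_S$ and $|v|\leq K\|\bar h^\circ\|_2$.
\end{lem}

\end{document}
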